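\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\dbar{\bar\partial}
\newcommand\pa{\partial}
\newcommand\spnc{\operatorname{Spin}_{\mathbb C}}
\newcommand{\Spn}{S\mspace{-10mu}/ }
\newcommand\Id{\operatorname{Id}}
\newcommand\dist{\operatorname{dist}}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\ha{\frac12}
\newcommand\ve{\varepsilon}
\newcommand\rst{\upharpoonright}
\newcommand\even{\mathrm{e}}
\newcommand\odd{\mathrm{o}}
\newcommand\eo{\mathrm{eo}}
\newcommand\ooee{\mathrm{oe}}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
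\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\tS{\widetilde{\mathcal S}}
\newcommand\sd{\mathfrak d}
\newcommand\sm{\mathfrak m}
\newcommand\scp{\mathfrak p}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Subelliptic $\spnc$ Dirac operators with arbitrary Levi form\\
Optimal Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact $\spnc$-manifold whose $\spnc$-structure is given, along
the boundary, by an almost complex structure. If the boundary is strictly
pseudoconvex or pseudoconcave, then Epstein showed that a generalized Szeg\H o
projector turns the $\dbar$-Neumann condition into a Fredholm boundary
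condition for the Dirac operator, with a gain of half a derivative. We remove
all hypotheses on the Levi form and find the whole range of possible gains. On
every boundary, and for every $\kappa\in[\ha,1),$ we construct a
pseudodifferential projector, with wave front set in the positive contact ray,
for which the boundary value problem is Fredholm and gains exactly $\kappa$
derivatives. No projector with this wave front set gains a full derivative. The
gain $\ha$ is attained by a projector in the Heisenberg calculus if and only if
the Levi form is nondegenerate. The projectors are built from wave packets.
\end{abstract}

\section*{Introduction}

Let $X$ be a compact, connected $\spnc$-manifold of dimension $2n\geq4,$ with
nonempty boundary $Y$ and spinor bundle $\Spn=\Spn^{\even}\oplus\Spn^{\odd}.$
Let $E\to X$ be a Hermitian vector bundle with a unitary connection, and let
$\eth=\eth^{\even}+\eth^{\odd}$ be the Dirac operator on $\Spn\otimes E.$ We
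suppose that, along $Y,$ the $\spnc$-structure is defined by an almost complex
structure $J$ on $TX\rst_Y$ that is orthogonal for the metric. No other
assumption is made. A section of $\Spn\otimes E\rst_Y$ is then a sum of
$E$-valued $(0,q)$-forms. Its tangential and normal parts, $\sigma^t$ and
$\sigma^n,$ are sections of
\[
W=\bigoplus_{q=0}^{n-1}\Lambda_b^{0,q}\otimes E=W^{\even}\oplus W^{\odd}.
\]

Let $\nu$ be the inward unit normal, $T=-J\nu$ and $H=TY\cap JTY.$ Let $\theta$
be the one-form on $Y$ with kernel $H$ and $\theta(T)=1.$ We call
$d\theta\rst_H$ the Levi form; for integrable $J$ it is the usual Levi form,
written as a two-form. The line $L=\bbR\theta\subset T^*Y$ consists of two rays
$L^{\pm}.$ We call these the contact rays, although $H$ need not be a contact
structure.

The $\dbar$-Neumann condition, $\sigma^n=0,$ is elliptic for $\eth$ everywhere
except along $L^+.$ Given an orthogonal projector $\cS$ on sections of $W$ that
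preserves parity, one can replace it by
\begin{equation}\label{bc}
\cS\sigma^t=0,\qquad(\Id-\cS)\sigma^n=0.
\end{equation}
If the wave front set of $\cS$ lies in $L^+,$ then this changes the
$\dbar$-Neumann condition only where it fails to be elliptic. These conditions
are due to Epstein~\cite{E1,E2}. Write $\cR^{\eo}$ for the projectors that
define~\eqref{bc} on even and odd spinors, and $\cP^{\eo}$ for the Calderon
projectors. In~\cite{E2} the boundary is strictly pseudoconvex or
pseudoconcave, $J$ is integrable and the metric is K\"ahler along it, and $\cS$
is a generalized (conjugate) Szeg\H o projector. The main theorem there states
that the comparison operators
\begin{equation}\label{Tdef}
\cT^{\eo}=\cR^{\eo}\cP^{\eo}+(\Id-\cR^{\eo})(\Id-\cP^{\eo})
\end{equation}
are graded elliptic in the extended Heisenberg calculus. It follows that the
boundary value problems are Fredholm and mutually adjoint, and that
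\begin{equation}\label{main}
\|u\|_{H^{s+\kappa}(X)}\leq C_s\left[\|\eth u\|_{H^s(X)}+\|u\|_{L^2(X)}\right],
\qquad s\geq0,
\end{equation}
holds with $\kappa=\ha$ for spinors satisfying~\eqref{bc}. Integrability was
dispensed with in~\cite{E3}. Boundaries with components of both kinds are
treated in~\cite{E4}, where it is also remarked that the method applies to any
nondegenerate Levi form. All of this work requires a contact boundary, and all
of it gives the exponent $\ha.$ The first restriction is inherent in the
method: van Erp~\cite{vE} showed that the Heisenberg calculus contains
generalized Szeg\H o projectors only when $H$ is a contact structure.

In this paper we show that neither restriction is inherent in the boundary
condition. Our main result, Corollary~\ref{cormain}, is that \emph{for every
$X$ and $E$ as above, and every $\kappa\in[\ha,1),$ there is an orthogonal
projector $\cS\in\Psi^0_{\kappa,\kappa}(Y;W),$ with wave front set in $L^+,$
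such that the problems $(\eth^{\eo},\cR^{\eo})$ are Fredholm, are adjoint to
one another, and satisfy~\eqref{main}.} The Levi form may be indefinite, may
change rank, and may vanish on open sets. For $\kappa>\ha$ this improves the
earlier estimate even on the unit ball. The range cannot be enlarged, as no
projector with wave front set in $L^+$ gives $\kappa=1$
(Theorem~\ref{thmsharp}).

The symbol of $\cS$ decays rapidly outside the region
$\dist(\xi,L^+)\lesssim|\xi|^{\kappa}.$ For $\kappa=\ha$ this is the parabolic
region that carries a Szeg\H o projector. Among all projectors with this decay
we characterize those that give~\eqref{main}. For these, the operators
$\cT^{\eo}$ have parametrices whose blocks have the Sobolev orders
\begin{equation}\label{orders}
\begin{pmatrix}0&1-\kappa\\1-\kappa&0\end{pmatrix}.
\end{equation}
The generalized Szeg\H o projectors are included, and for them~\eqref{orders}
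lowers the order of one diagonal block in~\cite[Theorem 1]{E2} from $\ha$ to
$0.$ We also settle the question within the Heisenberg calculus: it contains a
suitable projector exactly when the Levi form is nondegenerate
(Theorem~\ref{thmheis}). The projectors that we construct in general are not
canonical. We make no claim about the classical Szeg\H o projector of a weakly
pseudoconvex boundary.

The construction rests on giving up the approximate translation invariance that
a Heisenberg operator has at the scale $|\xi|^{-\ha}.$ We start from a frame of
wave packets, as in~\cite{CF,BN}, and keep the packets close to $L.$ They are
far from independent. We make them independent by adding to each a small
multiple of a packet displaced away from $L,$ a device suggested by the proof
of Kasparov's stabilization theorem in~\cite{MP}. The projector onto their span
is then pseudodifferential, and gives the even part of $\cS.$ The odd part is
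the projector onto a cokernel.

We begin with the operator calculus and the Calderon projector, of which only
the principal symbol is needed. Next we isolate a condition on $\cS$ under
which $\cT^{\eo}$ have parametrices. We then construct projectors satisfying
it, and examine it for Heisenberg projectors. The last two sections contain the
Fredholm property, the estimates, and the proof that they are sharp.

\section{The operator calculus}

Throughout the paper
\[
N=2n-1,\qquad \tfrac12\leq\kappa<1,\qquad \mu=1-\kappa,
\]
so that $0<\mu\leq\kappa.$ For $\xi\in T^*Y$ we set $\xi_0=\xi(T)$ and
$\xi'=\xi\rst_H.$ Operators act on sections of $W.$ The norm of $H^s(Y)$ is
$\|\cdot\|_s,$ and $\|\cdot\|=\|\cdot\|_0.$ Equality modulo smoothing operators
is written $\equiv.$ We fix a unitary connection on $W$ that preserves parity,
and put
\[
\cL=(\Id+\nabla^*\nabla)^{\ha},\qquad \Theta_\epsilon=e^{-\epsilon\cL^2},\quad
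0<\epsilon\leq1.
\]

\subsection{The symbol classes}

Let $\Psi^m$ denote the classical operators of order $m.$ Let
$\cA^m=\Psi^m_{\kappa,\kappa}(Y;W)$ denote the operators whose kernels are
smooth off the diagonal and whose local symbols satisfy
\begin{equation}\label{symb}
|\pa_x^{\beta}\pa_\xi^{\beta'}a(x,\xi)|\leq
C_{\beta\beta'}\langle\xi\rangle^{m+\kappa(|\beta|-|\beta'|)}.
\end{equation}
In a formula, the name of a class stands for some element of it. We use the
following standard facts; see~\cite[Chapter 18]{H3} for (A1) and (A2),
and~\cite{Be,Ue} for (A3).
\begin{enumerate}
\item[(A1)] These classes are closed under adjoints and asymptotic sums, and
$\cA^m\cA^{m'}\subset\cA^{m+m'}.$ An element of $\cA^m$ maps $H^{s+m}$ to
$H^s,$ with norm bounded by finitely many symbol seminorms.
\item[(A2)] If $P\in\Psi^l$ and $A\in\cA^m,$ then the usual series for the
symbols of $PA$ and $AP$ are asymptotic, the $j$th term having order
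$m+l-j\mu.$ If $P$ has a scalar principal symbol, then
$[P,A]\in\cA^{m+l-\mu}.$ In the same way, $[\cL^l\Theta_\epsilon,A]$ is bounded
in $\cA^{m+l-\mu},$ uniformly in $\epsilon.$
\item[(A3)] An operator belongs to $\cA^m$ if and only if each of its iterated
commutators with $k\geq0$ covariant derivatives and $l\geq0$ smooth functions
maps $H^{s+m+\kappa(k-l)}$ to $H^s,$ for all $s.$
\end{enumerate}
The criterion (A3) is stated in the references on $\bbR^N.$ As
$\kappa\geq\ha,$ it is unchanged if coordinate vector fields are replaced by
arbitrary ones. It therefore passes to $Y$ by localization, and it shows that
$\cA^m$ does not depend on coordinates.

\subsection{The Hermite ideals}

Let $\Sigma$ be either $L$ or $L^+,$ and set
$\varrho=\langle\xi\rangle^{-\kappa}\dist(\xi,\Sigma).$ We denote by
$\cJ^m_\Sigma$ the operators in $\cA^m$ for which~\eqref{symb} holds with an
extra factor $(1+\varrho)^{-k}$ on the right, for every $k.$ We abbreviate
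$\cJ^m=\cJ^m_{L^+}.$ Such a symbol has order $-\infty$ outside any conic
neighborhood of $\Sigma,$ so the wave front set of the operator lies in
$\Sigma.$ For $\kappa=\ha$ these classes contain the Hermite operators of
Boutet de Monvel~\cite{BdM}. They are larger, as we require no improvement for
derivatives tangent to $\Sigma.$

We say that $Z\in\Psi^\mu$ is \emph{defining} for $\Sigma$ if its principal
symbol $z$ is self adjoint, $z^2$ is scalar, and $|z|$ is comparable to
$|\xi|^{-\kappa}\dist(\xi,\Sigma).$ Defining operators for $L$ and $L^+$ are
given in Section~\ref{sbc}.

\begin{lemma}\label{lemideal}
\textup{(a)} Let $A\in\cJ^m_\Sigma$ and $P\in\Psi^l.$ If the principal symbol
of $P$ vanishes on $\Sigma,$ then $PA$ and $AP$ belong to
$\cJ^{m+l-\mu}_\Sigma.$ If it is scalar, then
$[P,A]\in\cJ^{m+l-\mu}_\Sigma.$

\textup{(b)} Let $Z$ be defining for $\Sigma$ and $A\in\cA^m.$ Then
$A\in\cJ^m_\Sigma$ if and only if $Z^kA\in\cA^m$ for all $k,$ and if and only
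if $AZ^k\in\cA^m$ for all $k.$ In particular, $\cJ_\Sigma$ is a two sided ideal
in $\cA,$ closed under adjoints.
\end{lemma}
\begin{proof}
Let $S^{m,k}$ consist of the symbols that satisfy the estimates for one given
$k.$ Since $\varrho\leq C\langle\xi\rangle^\mu,$ a symbol of order $m-k\mu$
lies in $S^{m,k}.$ By (A2), if $a\in S^{m,k},$ then the symbols of $PA$ and
$AP$ equal $pa$ and $ap$ modulo $S^{m+l-\mu,k},$ where $p$ is the principal
symbol of $P.$ If $p$ vanishes on $\Sigma,$ then
$|p|\leq C\langle\xi\rangle^{l-\mu}(1+\varrho).$ Because $\mu\leq\kappa,$ its
derivatives of positive order satisfy~\eqref{symb} with $m=l-\mu.$ Hence $pa$
and $ap$ lie in $S^{m+l-\mu,k-1}.$ This proves (a), and the necessity of the
conditions in (b).

Conversely, if $A$ and $ZA$ have symbols in $S^{m,k},$ then so is $za,$ and
\[
a=(1+z^2)^{-1}\big(a+z(za)\big)\in S^{m,k+1}.
\]
If $Z^jA\in\cA^m$ for all $j,$ then induction on $k$ shows that all these
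operators have symbols in every $S^{m,k}.$ The argument on the right is the
same.
\end{proof}

\subsection{Functions of self adjoint operators}

The next lemma is proved by the usual combination of (A3) with the
Helffer--Sj\"ostrand formula, see~\cite[Chapter 8]{DS}.

\begin{lemma}\label{lemfc}
Let $F=Z+K$ be formally self adjoint, with $Z\in\Psi^\mu$ \textup{(}possibly
zero\textup{)} and $K\in\cA^0.$
\begin{enumerate}
\item[\textup{(a)}] $F$ is essentially self adjoint, and $f(F)\in\cA^0$ for
$f\in\CI_c(\bbR).$
\item[\textup{(b)}] If $Z$ is defining for $\Sigma$ and $K\in\cJ^0_\Sigma,$
then $f(F)\in\cJ^0_\Sigma.$
\item[\textup{(c)}] If $\|v\|\leq C(\|Fv\|+\|v\|_{-\mu})$ for smooth $v,$ then
$F$ has a two sided parametrix in $\cA^0.$
\end{enumerate}
\end{lemma}
\begin{proof}
The commutators $[F,\cL^t\Theta_\epsilon]$ are bounded in $\cA^{t-\mu}.$ Taking
$t=0$ shows, by Friedrichs' argument, that smooth sections are dense in the
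maximal domain. Thus $F$ is essentially self adjoint. Apply the inequality
$|\operatorname{Im}\zeta|\,\|v\|\leq\|(F-\zeta)v\|$ to
$v=\cL^t\Theta_\epsilon u$ and let $\epsilon\to0.$ For $u\in H^{t-\mu}$ this
gives
\begin{equation}\label{boot}
|\operatorname{Im}\zeta|\,\|u\|_t\leq C_t\big(\|(F-\zeta)u\|_t+\|u\|_{t-\mu}\big),
\end{equation}
the left side being finite if the right side is. By iteration, interpolation
and duality, $(F-\zeta)^{-1}$ is bounded on each $H^t,$ with norm at most a
power of $|\operatorname{Im}\zeta|^{-1}$ for bounded $\zeta.$

An iterated commutator of $Z$ with $k$ derivatives and $l$ functions has order
$\mu-l,$ which is at most $\kappa(k-l)$ when $k+l\geq1.$ So the corresponding
commutator of $F$ lies in $\cA^{\kappa(k-l)}.$ An iterated commutator of
$(F-\zeta)^{-1}$ is a sum of products of these and resolvents. It therefore has
the mapping property in (A3), with $m=0$ and with polynomial bounds in
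$|\operatorname{Im}\zeta|^{-1}.$ Now
\[
f(F)=\frac1\pi\int\dbar\tilde f(\zeta)(F-\zeta)^{-1}\,dA(\zeta),
\]
where $\tilde f$ is a compactly supported extension of $f,$ with $\dbar\tilde
f$ vanishing to infinite order on $\bbR.$ This proves (a).

For (b), let $f_1(x)=xf(x).$ Then $Z^kf(F)=Z^{k-1}f_1(F)-(Z^{k-1}K)f(F).$ By
induction $Z^kf(F)\in\cA^0$ for all $k$ and $f,$ and Lemma~\ref{lemideal}
applies.

Under the hypothesis of (c), the operator $F$ has closed range and a finite
dimensional null space. The argument for~\eqref{boot} shows that
$u\in H^{t-\mu}$ and $Fu\in H^t$ imply $u\in H^t.$ Hence the projector $\pi$
onto the null space is smoothing. The proof of (a), applied to the invertible
operator $F+\pi$ at $\zeta=0,$ shows that $(F+\pi)^{-1}\in\cA^0.$
\end{proof}

\subsection{Wave packets}

We cover $Y$ by finitely many coordinate patches, in each of which $\pa_{x_1}$
is a section of $H.$ In a patch we trivialize $W^{\even}$ and $W^{\odd}$
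unitarily and absorb the square root of the volume density, so that the inner
product is the Euclidean one. A \emph{packet} with center
$(x_\alpha,\xi_\alpha)$ and profile $G_\alpha$ is a section
\[
g_\alpha(x)=r_\alpha^{N/2}e^{i\xi_\alpha\cdot x}
G_\alpha\big(r_\alpha(x-x_\alpha)\big),\qquad
r_\alpha=\langle\xi_\alpha\rangle^\kappa.
\]
In a family of packets it is understood that the supports and the points
$x_\alpha$ lie in a fixed compact subset of the patch, and that the profiles are
bounded in the Schwartz space. As $\kappa<1,$ we have
\begin{equation}\label{temp}
\big(\langle\xi_\alpha+r_\alpha\eta\rangle/\langle\xi_\alpha\rangle\big)^{\pm1}
\leq C\langle\eta\rangle^{1/\mu}.
\end{equation}

Choose points $\xi_\gamma\in\bbR^N,$ with
$|\xi_\gamma-\xi_{\gamma'}|\geq cr_\gamma$ for $\gamma\neq\gamma',$ and real
functions $b_\gamma,$ bounded in $\CI_c((-\pi,\pi)^N),$ so that
\begin{equation}\label{pou}
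\sum_\gamma b_\gamma\big((\xi-\xi_\gamma)/r_\gamma\big)^2=1.
\end{equation}
This is the usual partition of unity for a slowly varying
metric~\cite[Section 18.4]{H3}. By~\eqref{temp} and the separation of the
points,
\begin{equation}\label{count}
\#\{\gamma:\ |\xi-\xi_\gamma|\leq Rr_\gamma\}\leq CR^C
\quad\text{for all }\xi\in\bbR^N,\ R\geq1.
\end{equation}
A \emph{system} is a family of packets with centers of the form
$(j/r_\gamma,\xi_\gamma),$ $j\in\bbZ^N,$ each center being used a bounded
number of times. We also allow finite unions of systems from different patches.

\begin{lemma}\label{lempacket}
\textup{(a)} If $(g_\alpha)$ and $(h_\alpha)$ are systems with the same patches
and centers, then $v\mapsto\sum\langle v,h_\alpha\rangle g_\alpha$ belongs to
$\cA^0.$ It belongs to $\cJ^0_L$ if
$\langle\xi\rangle^{-\kappa}|\xi'|$ is bounded on the centers. In particular,
$\sum|\langle v,g_\alpha\rangle|^2\leq C\|v\|^2.$

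\textup{(b)} If $P\in\Psi^l$ has principal symbol $p,$ and $(g_\alpha)$ is any
family of packets with $|\xi_\alpha|\geq1,$ then
\[
Pg_\alpha=p(x_\alpha,\xi_\alpha)g_\alpha+\langle\xi_\alpha\rangle^{l-\mu}g'_\alpha
+O(\langle\xi_\alpha\rangle^{-\infty}).
\]
Here $(g'_\alpha)$ is a family of packets with the same centers, and the
remainder is measured in $\CI(Y).$ The bounds do not depend on the centers.
\end{lemma}
\begin{proof}
Put $y=r_\alpha(x-x_\alpha)$ and $\eta=(\xi-\xi_\alpha)/r_\alpha.$ If $H_\alpha$
is the profile of $h_\alpha,$ then the symbol of the $\alpha$th term in (a) is
$e^{-iy\cdot\eta}G_\alpha(y)\widehat H_\alpha(\eta)^*.$ These are uniformly
Schwartz functions of $(y,\eta).$ A derivative in $x$ or $\xi$ produces a factor
$r_\alpha^{\pm1},$ which is at most
$C\langle\xi\rangle^{\pm\kappa}\langle\eta\rangle^C$ by~\eqref{temp}. Summing
first in $j$ and then, using~\eqref{count}, in $\gamma$ gives~\eqref{symb} with
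$m=0.$ Since $\langle\xi_\alpha\rangle/r_\alpha\leq r_\alpha,$ we also have
\[
1+\varrho(x,\xi)\leq C\big(1+\varrho(x_\alpha,\xi_\alpha)\big)(1+|y|+|\eta|)^C,
\]
which gives the second statement.

For (b), cut off $P$ to the patch; this makes an error of the stated size. Let
$p$ now be the full symbol. The profile of $g'_\alpha$ is obtained by applying
to $G_\alpha$ the operator with symbol
\[
\langle\xi_\alpha\rangle^{\mu-l}
\big[p(x_\alpha+y/r_\alpha,\xi_\alpha+r_\alpha\eta)-p(x_\alpha,\xi_\alpha)\big].
\]
This vanishes at the origin. By~\eqref{temp} and $\mu\leq\kappa,$ each of its
derivatives of positive order is bounded by a power of $\langle\eta\rangle,$
uniformly in $\alpha.$ So these operators are equicontinuous on the Schwartz
space. The lower order terms of $p(x_\alpha,\xi_\alpha)$ can be absorbed in
$g'_\alpha.$
\end{proof}

\section{The symbol of the Calderon projector}\label{scal}

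We write $[u]$ for the boundary value of $u,$ and $c$ for Clifford
multiplication. The following facts are classical; see~\cite{Se}
and~\cite[Chapters 9, 12 and 13]{BBW}. They hold for each parity.
\begin{enumerate}
\item[(C1)] The trace extends continuously from the space of $v\in L^2$ with
$\eth v\in L^2$ to $H^{-\ha}(Y).$ For such $v$ and smooth $u,$
\[
\langle\eth u,v\rangle_X-\langle u,\eth v\rangle_X=-\langle c(\nu)[u],[v]\rangle_Y.
\]
\item[(C2)] There are operators $\cG$ and $\cK$ that, for every $s\geq0,$ map
$H^s(X)\to H^{s+1}(X)$ and $H^{s-\ha}(Y)\to H^s(X)$ respectively, with
$\eth\cG=\Id$ and $\eth\cK=0.$ If $u\in H^s(X)$ and $\eth u=0,$ then
$u=\cK[u]$ and $\|[u]\|_{s-\ha}\leq C_s\|u\|_{H^s}.$
\item[(C3)] The Calderon projector $\cP w=[\cK w]$ belongs to $\Psi^0.$ Its
principal symbol is the projection onto the positive eigenspace of the self
adjoint matrix $a(\xi)=c(\nu)^{-1}ic(\xi).$
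\end{enumerate}

Let $\bar\omega$ be $\sqrt2$ times the $(0,1)$-part of the unit covector dual
to $\nu.$ We write $\sigma=\sigma^t+\bar\omega\wedge\sigma^n.$ If $\sigma$ is
even, then $\sigma^t\in W^{\even}$ and $\sigma^n\in W^{\odd};$ if it is odd,
then the parities are exchanged. In both cases we identify $\sigma$ with the
element $\sigma^t+\sigma^n$ of $W.$ Let $\ve$ be the involution equal to $1$ on
$W^{\even}$ and $-1$ on $W^{\odd}.$ Block matrices refer to this splitting.

For real $\xi,$ Clifford multiplication is
$c(\xi)=\sqrt2\,[\xi^{0,1}\wedge-(\xi^{0,1}\wedge)^*].$ Let $\sd(\xi')$ be the
restriction of $-ic(\xi')$ to $W.$ It is self adjoint, anticommutes with $\ve,$
and satisfies $\sd(\xi')^2=|\xi'|^2.$

\begin{lemma}\label{lemcal}
The principal symbols of $\cP^{\even}$ and $\cP^{\odd}$ are
\[
\scp^{\even}=\frac{|\xi|+\ve\xi_0+\sd(\xi')}{2|\xi|},\qquad
\scp^{\odd}=\frac{|\xi|-\ve\xi_0+\sd(\xi')}{2|\xi|}.
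\]
As a map from even to odd spinors, $c(\nu)=\ve.$
\end{lemma}
\begin{proof}
The operators $c(\nu),$ $ic(\theta)$ and $ic(\xi')$ send $(\sigma^t,\sigma^n)$
to $(-\sigma^n,\sigma^t),$ $(\sigma^n,\sigma^t)$ and
$(-\sd\sigma^t,\sd\sigma^n),$ respectively. Hence
\[
a(\xi)(\sigma^t,\sigma^n)=(\xi_0\sigma^t+\sd\sigma^n,\ \sd\sigma^t-\xi_0\sigma^n).
\]
As $a^2=|\xi|^2,$ the projection in (C3) is $\ha(1+a/|\xi|).$
\end{proof}

\section{The subelliptic boundary conditions}\label{sbc}

\begin{definition}
A \emph{$\kappa$-projector} is an orthogonal projector $\cS\in\cJ^0$ that
commutes with $\ve.$ We set $\cQ=\Id-\cS.$
\end{definition}

With the identifications of the previous section, condition~\eqref{bc} reads
$\cR^{\eo}[u]=0,$ where
\begin{equation}\label{Rdef}
\cR^{\even}=\tfrac12(\Id-\ve)+\ve\cS,\qquad\cR^{\odd}=\Id-\cR^{\even}.
\end{equation}
If $\cS$ is a generalized Szeg\H o projector acting in degree $0,$ or a
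generalized conjugate Szeg\H o projector acting in degree $n-1,$ then these are
the projectors of~\cite[Lemmas 4 and 5]{E2}. Our orientation of $L$ makes $L^+$
the relevant ray in both cases.

It is convenient to replace $\cT^{\eo}$ by
\begin{equation}\label{Mdef}
\cM^{\eo}=\cP^{\eo}+\cR^{\eo}-\Id,\qquad\text{so that}\qquad
\cT^{\eo}=(2\cR^{\eo}-\Id)\cM^{\eo}.
\end{equation}
This operator is used for elliptic problems in~\cite{BGS}. We have
\[
\cM^{\even}=\cM_0+\ve\cS,\qquad \cM_0=\cP^{\even}-\tfrac12(\Id+\ve).
\]
By Lemma~\ref{lemcal}, the principal symbol $\sm$ of $\cM_0$ is self adjoint,
and
\begin{equation}\label{msym}
\sm=\frac{\sd(\xi')-\ve(|\xi|-\xi_0)}{2|\xi|},\qquad
\sm^2=\frac{|\xi|-\xi_0}{2|\xi|}.
\end{equation}
The same lemma shows that
\begin{equation}\label{evenodd}
\cM^{\odd}=-\ve\cM^{\even}\ve+\Psi^{-1}.
\end{equation}

We fix formally self adjoint operators $Z,D\in\Psi^\mu$ with principal symbols
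$|\xi|^\mu\sm$ and $|\xi|^{-\kappa}\sd(\xi'),$ and with $D\ve=-\ve D.$ Then $Z$
is defining for $L^+,$ and $D$ is defining for $L.$ From~\eqref{msym} one checks
that $\sm\ve=-(2\scp^{\even}-1)\sm$ and $\sd/|\xi|=\sm-\ve\sm\ve.$ Therefore
\begin{equation}\label{DGZ}
D=GZ+\Psi^{-\kappa},\qquad G=\Id+\ve(2\cP^{\even}-\Id).
\end{equation}
The principal symbol of $G$ equals $2$ on $L^+.$

\begin{definition}
A $\kappa$-projector $\cS$ is \emph{admissible} if
\begin{equation}\label{adm}
\|v\|\leq C\big(\|\cQ Zv\|+\|v\|_{-\mu}\big)
\quad\text{for all smooth }v\in\ker\cS.
\end{equation}
\end{definition}

Set $Z_{\cS}=\cQ Z\cQ+\cS.$ This operator is formally self adjoint, and
$Z_{\cS}-Z\in\cJ^0$ by Lemma~\ref{lemideal}. Condition~\eqref{adm} says that it
satisfies the hypothesis of Lemma~\ref{lemfc}(c). The condition does not depend
on the lower order terms of $Z,$ so it involves only data on $Y.$

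\section{The parametrix for $\cT^{\eo}$}

We can now extend the main theorem of~\cite{E2} to all admissible projectors.

\begin{theorem}\label{thmpar}
If $\cS$ is an admissible $\kappa$-projector, then there are operators
$\cU^{\eo}\in\cA^{\mu}$ with
$\cU^{\eo}\cT^{\eo}\equiv\cT^{\eo}\cU^{\eo}\equiv\Id.$ Their diagonal blocks
belong to $\cA^0.$
\end{theorem}
\begin{proof}
We begin with the even case, and omit the superscript. By
Lemma~\ref{lemfc}(c), $Z_{\cS}$ has a parametrix $B_0\in\cA^0.$ Put
$B=\cQ B_0\cQ.$ Then $\cQ ZB\equiv\cQ$ and $\cS ZB\in\cA^0,$ so that
$ZB\in\cA^0.$ Define
\[
\cV_0=B\cL^\mu+\ve\cS(\Id-ZB)\in\cA^\mu.
\]
We have $\cS B=0$ and $\cM_0=\cL^{-\mu}Z+\Psi^{-1}.$ Hence, by (A2),
\[
\cM B\cL^\mu=\cL^{-\mu}(ZB)\cL^\mu+\cA^{-\kappa}=ZB+\cA^{-\mu}.
\]
As $\sm$ vanishes on $L^+,$ Lemma~\ref{lemideal} gives
$\cM_0\ve\cS\in\cJ^{-\mu},$ and so
\[
\cM\ve\cS(\Id-ZB)=\cS-\cS ZB+\cA^{-\mu}.
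\]
Adding these equations shows that $\cM\cV_0=\Id+\cA^{-\mu}.$ Since
$\cM^*=\cM+\Psi^{-1},$ we also have $\cV_0^*\cM=\Id+\cA^{-\mu}.$ Summing the
Neumann series asymptotically gives a two sided parametrix $\cV\in\cA^\mu$ for
$\cM.$ By~\eqref{Mdef}, $\cU=\cV(2\cR-\Id)$ is a parametrix for $\cT.$

To treat the diagonal blocks, note first that
$\ve\cS=\cS\cM-\cS\cM_0,$ so that
\[
\ve\cS\cV\equiv\cS-\cS\cM_0\cV\in\cA^0.
\]
Likewise $\cV\ve\cS\in\cA^0.$ For any two projectors $\cP,\cR$ we have the
identity (compare~\cite{ASS})
\[
(2\cR-\Id)\cM+\cM(2\cR-\Id)=2\cM^2.
\]
Multiplying on both sides by $\cV$ gives
$\cV(2\cR-\Id)+(2\cR-\Id)\cV\equiv2\Id.$ As $2\cR-\Id=-\ve+2\ve\cS,$ it follows
that $\ve\cV+\cV\ve\in\cA^0.$ Thus the diagonal blocks of $\cV,$ and hence
those of $\cU,$ have order zero.

By~\eqref{evenodd}, $-\ve\cV\ve$ inverts $\cM^{\odd}$ modulo $\cA^{-\kappa}.$
The Neumann series changes it only by an element of
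$\cA^{\mu-\kappa}\subset\cA^0,$ which proves the odd case.
\end{proof}

\section{Existence of admissible projectors}

The following is the central result of the paper.

\begin{theorem}\label{thmex}
For every $\kappa\in[\ha,1)$ there is an admissible $\kappa$-projector,
whatever the Levi form of $Y.$
\end{theorem}

We first work with the odd operator $D,$ and with both contact rays. Operators
on $W^{\even}$ are extended by zero to $W.$

\begin{proposition}\label{propeven}
There is an orthogonal projector $\cS_0\in\cJ^0_L,$ acting on sections of
$W^{\even},$ such that
\begin{equation}\label{evenest}
\|v\|\leq C\big(\|Dv\|+\|v\|_{-1}\big)
\end{equation}
for all smooth sections $v$ of $W^{\even}$ with $\cS_0v=0.$
\end{proposition}
\begin{proof}
\emph{Step 1: the packets near $L.$} Let $\check b_\gamma$ be the inverse
Fourier transform of $b_\gamma.$ By~\eqref{pou} and Parseval's formula for
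Fourier series, the functions
\[
\phi_{\gamma j}(x)=r_\gamma^{N/2}e^{i\xi_\gamma\cdot x}\check b_\gamma(r_\gamma x-j),
\qquad j\in\bbZ^N,
\]
satisfy $\sum|\langle f,\phi_{\gamma j}\rangle|^2=\|f\|^2$ on $L^2(\bbR^N).$
Take cutoffs $\chi_i,$ supported in the patches, with $\sum\chi_i^2=1.$ Let
$K_i$ be a compact neighborhood of the support of $\chi_i$ in its patch, and
let $\tilde\chi_i$ be a cutoff in the patch, with values in $[0,1],$ equal to
$1$ near $K_i.$ With $e_a$ running over the local frame of $W^{\even},$ set
\[
\phi_\alpha=\chi_i\phi_{\gamma j}e_a,\qquad\alpha=(i,a,\gamma,j).
\]
Then $\sum|\langle v,\phi_\alpha\rangle|^2=\|v\|^2.$ The $\phi_\alpha$ with
$j/r_\gamma\notin K_i$ have square summable $H^1$-norms, so they contribute at
most $C\|v\|_{-1}^2$ to this sum. The same is true of any finite set of
indices. The remaining $\phi_\alpha$ form a system, and we may suppose that
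$|\xi_\gamma|\geq1.$

Let $\delta_\alpha$ be the principal symbol of $D$ at the center of
$\phi_\alpha,$ and $\varrho_\alpha$ its norm, so that
$\delta_\alpha^2=\varrho_\alpha^2.$ For $\varrho_\alpha>0$ the sections
$\phi''_\alpha=\varrho_\alpha^{-1}\delta_\alpha\phi_\alpha$ form a system.
Lemma~\ref{lempacket}(b) gives
$D\phi''_\alpha=\varrho_\alpha\phi_\alpha+\phi'_\alpha,$ where
$(\phi'_\alpha)$ is a system, up to rapidly decreasing errors. Pairing with $v$
and using Lemma~\ref{lempacket}(a), we obtain
\[
\sum_\alpha\varrho_\alpha^2|\langle v,\phi_\alpha\rangle|^2
\leq C_0\big(\|Dv\|^2+\|v\|^2\big).
\]
Let $I$ be the set of $\alpha$ with $\varrho_\alpha^2\leq2C_0,$ and let
$\Phi:\ell^2(I)\to L^2$ be the map sending the $\alpha$th basis vector to
$\phi_\alpha.$ We have shown that
\begin{equation}\label{frame}
\|v\|^2\leq2\|\Phi^*v\|^2+\|Dv\|^2+C\|v\|_{-1}^2.
\end{equation}
Removing finitely many elements from $I$ changes only the constant $C.$

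\emph{Step 2: the displaced packets.} We claim that, after finitely many
elements are removed from $I,$ there is a system $(\psi_\alpha)_{\alpha\in I}$
with the same centers, whose associated map $\Psi:\ell^2(I)\to L^2$ satisfies
\begin{equation}\label{claim}
\|\Psi^*\Psi-\Id\|\leq\tfrac1{16},\qquad\|\Psi^*\Phi\|\leq\tfrac1{16}.
\end{equation}

By~\eqref{temp} and~\eqref{count}, each cube
$\xi_\gamma+r_\gamma[-3\pi,3\pi]^N$ meets a bounded number of the others. We
can therefore divide $I$ into finitely many classes $I_1,\dots,I_m$ so that,
within a class, $i$ and $a$ are constant and the cubes belonging to different
$\gamma$ are disjoint. Fix a real $b\in\CI_c((-2\pi,2\pi)^N)$ with
$\sum_{k\in\bbZ^N}b(\eta+2\pi k)^2=1.$ The integer translates of $\check b$ are
orthonormal. For $\alpha\in I_c,$ and a number $t=t_c$ to be chosen, put
\[
\psi^0_\alpha(x)=r_\gamma^{N/2}e^{i(\xi_\gamma\cdot x+tr_\gamma x_1)}
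\check b(r_\gamma x-j)e_a,\qquad\psi_\alpha=\tilde\chi_i\psi^0_\alpha.
\]
For fixed $t$ the $\psi_\alpha$ form a system with the same centers as the
$\phi_\alpha,$ as the factor $e^{itr_\gamma x_1}$ can be included in the
profile. Let $\Psi_c^0$ and $\Psi_c$ be the associated maps on $\ell^2(I_c).$

The Fourier transform of $\psi^0_\alpha$ is supported in the cube
\begin{equation}\label{cube}
\xi_\gamma+tr_\gamma\,dx_1+r_\gamma[-2\pi,2\pi]^N.
\end{equation}
If two of these cubes meet, then $|\xi_\gamma-\xi_{\gamma'}|\leq C_tr_\gamma,$
and hence $|r_\gamma-r_{\gamma'}|\leq C_tr_\gamma\langle\xi_\gamma\rangle^{-\mu}.$
For large $|\xi_\gamma|$ this forces the larger, undisplaced cubes to meet. So,
after finitely many indices are removed from $I_c,$ the map $\Psi^0_c$ is an
isometry into $L^2(\bbR^N),$ and $\|\Psi_c\|\leq1.$ Let $\delta>0.$ The sum
$\sum\|\psi_\alpha-\psi^0_\alpha\|^2$ is finite, so after a further removal we
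have $\|\Psi_c^*\Psi_c-\Id\|\leq\delta.$

Because $\pa_{x_1}$ lies in $H$ and $\varrho_\alpha$ is bounded on $I,$ the
first component of $\xi_\gamma$ is $O(r_\gamma).$ If $t$ is large, then
$\xi_1\langle\xi\rangle^{-\kappa}\geq t/4$ on the cube~\eqref{cube}, for all
but finitely many $\alpha\in I_c.$ We remove the exceptions. The symbol
$\xi_1\langle\xi\rangle^{-\kappa}$ has order $\mu$ and vanishes on $L.$ For
$K\in\cJ^0_L,$ Lemma~\ref{lemideal} therefore shows that
$K\tilde\chi_iD_{x_1}\langle D_x\rangle^{-\kappa}$ is bounded on $L^2.$ It
follows that
\begin{equation}\label{small}
\|K\Psi_c\|\leq C_K/t,
\end{equation}
with $C_K$ independent of $t.$

We now choose $t_1,\dots,t_m$ in turn. At stage $c$ we apply~\eqref{small} to
\[
K=\Phi\Phi^*+\sum_{c'<c}\Psi_{c'}\Psi_{c'}^*,
\]
which lies in $\cJ^0_L$ by Lemma~\ref{lempacket}(a). Both $\|\Phi^*\Psi_c\|^2$
and $\|\Psi_{c'}^*\Psi_c\|^2$ are at most $\|\Psi_c^*K\Psi_c\|.$ So, for large
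$t_c,$ both norms are at most $\delta.$ Later removals of indices do not
increase any of these norms. Taking $\delta=1/(16m)$ gives~\eqref{claim}.

\emph{Step 3: the projector.} Let $V=\Phi+\frac14\Psi.$ By~\eqref{claim},
$\|\Psi^*V-\frac14\Id\|\leq\frac18,$ so $V$ is bounded below. Hence the nonzero
spectrum of $VV^*$ lies in a compact subset of $(0,\infty).$ Choose
$g\in\CI_c(\bbR)$ equal to $1/x$ on this set. The orthogonal projector onto the
range of $V$ is
\[
\cS_0=VV^*g(VV^*).
\]
Now $VV^*\in\cJ^0_L$ by Lemma~\ref{lempacket}(a), and $g(VV^*)\in\cA^0$ by
Lemma~\ref{lemfc}(a). Thus $\cS_0\in\cJ^0_L.$ If $\cS_0v=0,$ then $V^*v=0,$ and
so $\|\Phi^*v\|=\frac14\|\Psi^*v\|\leq\ha\|v\|.$ Inserting this
in~\eqref{frame} gives~\eqref{evenest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmex}]
Set $D_0=(\Id-\cS_0)D(\Id-\cS_0).$ This operator is odd, and differs from $D$
by an element of $\cJ^0_L.$ By Lemma~\ref{lemfc} it is essentially self
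adjoint; we use the same letter for the closure. Its even part is
$D(\Id-\cS_0),$ which has closed range by~\eqref{evenest}. Its odd part is the
adjoint of the even part, and so also has closed range. Hence $D_0$ has no
spectrum in a punctured neighborhood of $0.$ By Lemma~\ref{lemfc}(b), the
orthogonal projector $\tS$ onto $\ker D_0$ belongs to $\cJ^0_L.$ It commutes
with $\ve,$ and its range contains that of $\cS_0.$ Therefore
\begin{equation}\label{Dtilde}
(\Id-\tS)D(\Id-\tS)+\tS=D_0+\tS
\end{equation}
has a bounded inverse.

It remains to discard the negative ray. Let $\chi\in\Psi^0$ be self adjoint,
commute with $\ve,$ have a scalar principal symbol, and equal $\Id$
microlocally near $L^+$ and $0$ near $L^-.$ The wave front set of $\tS$ lies in
$L.$ So $A=\chi\tS\chi$ belongs to $\cJ^0,$ the operator $A^2-A$ is smoothing,
and the wave front set of $\tS-A$ lies in $L^-.$ The spectrum of $A$ is
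discrete away from $0$ and $1.$ Choose $c\in(0,1)$ outside it, and let $\cS$ be
the spectral projector of $A$ for $(c,\infty).$ Then $\cS-A=g(A)(A^2-A)$ for
some $g\in\CI_c(\bbR).$ This is smoothing by Lemma~\ref{lemfc}(a), so $\cS$ is a
$\kappa$-projector.

Let $v\in\ker\cS$ be smooth. Since $(\tS-\cS)$ has wave front set in $L^-,$
\[
(D_0+\tS)\chi\equiv(\cQ D\cQ+\cS)\chi=\chi(\cQ D\cQ+\cS)+\cA^{-\mu}.
\]
The invertibility of~\eqref{Dtilde} gives
$\|\chi v\|\leq C(\|\cQ Dv\|+\|v\|_{-\mu}).$ With $G$ as in~\eqref{DGZ},
Lemma~\ref{lemideal} shows that $[\cS,G]=[\cS,G-2]\in\cJ^{-\mu},$ and then that
$[\cS,G]Z\in\cJ^{-\mu}.$ Hence $\cQ D=G\cQ Z+\cA^{-\mu},$ and
\[
\|\chi v\|\leq C\big(\|\cQ Zv\|+\|v\|_{-\mu}\big).
\]
On the other hand, $Z$ is elliptic on the wave front set of $\Id-\chi,$ and
$\cS Z\in\cA^0.$ Therefore
\[
\|(\Id-\chi)v\|\leq C\big(\|Zv\|_{-\mu}+\|v\|_{-\mu}\big)
\leq C'\big(\|\cQ Zv\|+\|v\|_{-\mu}\big).
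\]
The last two inequalities give~\eqref{adm}.
\end{proof}

\section{Invertibility of the model operators with Heisenberg projectors}

In this section $\kappa=\ha.$ Let $X_1,\dots,X_{2n-2}$ be a local orthonormal
frame for $H,$ and identify $\xi'$ with $(\xi(X_j)).$ The Heisenberg
calculus~\cite{BG,Po} is defined for any hyperplane field. The elements of
order zero in its upper Hermite ideal are the operators with local symbols
\begin{equation}\label{herm}
a\sim\sum_{j\geq0}\xi_0^{-j/2}a_j\big(x,\xi'/\sqrt{\xi_0}\big).
\end{equation}
Here $a_j$ is smooth in $x$ and Schwartz in the second variable, and the terms
are extended by zero to $\xi_0\leq0.$ These operators belong to $\cJ^0.$ They
form an algebra closed under adjoints, in which Heisenberg orders add, and every
smooth principal symbol is attained. A \emph{Heisenberg projector} is a
$\ha$-projector in this algebra. Generalized Szeg\H o projectors are examples.

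We obtain the model operators by rescaling, as in the method of limit
operators~\cite{RRS}. Let $p_k\to p$ in a patch and $\lambda_k\to\infty.$ With
a cutoff $\chi$ equal to $1$ near $p,$ put
\[
U_kf(x)=\lambda_k^{N/4}\chi(x)e^{i\lambda_k\theta_{p_k}\cdot x}
f\big(\sqrt{\lambda_k}(x-p_k)\big),\qquad f\in L^2(\bbR^N;W_p).
\]
Then $\|U_kf\|\to\|f\|$ and $\|U_kf\|_{-\ha}\to0.$ Conjugation by $U_k$ replaces
a symbol $a$ by
\begin{equation}\label{resc}
a\big(p_k+y/\sqrt{\lambda_k},\ \lambda_k\theta_{p_k}+\sqrt{\lambda_k}\,\eta\big).
\end{equation}
Under this substitution $\xi(X_j)/\sqrt{\xi_0}$ converges to the linear function
\[
\ell_j(y,\eta)=X_j(p)\cdot\eta+\theta_p\cdot(y\cdot\pa_x)X_j(p).
\]
The $\ell_j$ are linearly independent, and their quantizations $\cX_j$ satisfy
$[\cX_j,\cX_l]=i\,d\theta_p(X_j,X_l).$

For $Z,$ and for operators of the form~\eqref{herm}, the
symbols~\eqref{resc} converge locally in $\CI,$ with polynomial bounds as in
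Lemma~\ref{lempacket}(b). The rescaled operators are thus equicontinuous on the
Schwartz space and converge pointwise. So there is a model operator $A_p$ with
\[
\|AU_kf-U_kA_pf\|\to0\quad\text{for all Schwartz }f,
\]
and models are compatible with products and adjoints. By~\eqref{msym}, the
model of $Z$ is $\ha\cD_p,$ where $\cD_p=\sum\sd_j\cX_j$ and $\sd_j$ is the
value of $\sd$ on the covector dual to $X_j.$ The model of~\eqref{herm} has the
form
\begin{equation}\label{model}
A_p=\int_{\bbR^{2n-2}}h_p(t)e^{it\cdot\cX}\,dt,
\end{equation}
with $h_p$ a Schwartz function, which is the invariant form of the Heisenberg
principal symbol. For a Heisenberg projector, the model of $Z_{\cS}$ is
therefore
\[
F_p=\tfrac12(\Id-\cS_p)\cD_p(\Id-\cS_p)+\cS_p.
\]

Choose the frame at $p$ so that $d\theta_p(X_{2j-1},X_{2j})=b_j>0$ for
$j\leq m,$ and so that its other components on $H$ vanish. A linear symplectic
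change of variables turns $\cX_{2j-1}$ and $\cX_{2j}$ into $\sqrt{b_j}\,w_j$ and
$\sqrt{b_j}\,D_{w_j},$ for $j\leq m.$ It turns the remaining $\cX_j$ into
multiplication by coordinates $\zeta\in\bbR^{2(n-1-m)}.$ The models become
families of operators on $L^2(\bbR^m;W_p),$ depending on $\zeta,$ and
\begin{equation}\label{osc}
\cD_p(\zeta)^2=\sum_{j=1}^mb_j\big(w_j^2+D_{w_j}^2+\Gamma_j\big)+|\zeta|^2,
\qquad\Gamma_j=i\sd_{2j-1}\sd_{2j}.
\end{equation}
The $\Gamma_j$ are commuting self adjoint involutions, and all their joint
eigenspaces have the same dimension. Thus $\cD_p(0)$ has a nonzero null space:
a Gaussian times the joint $(-1)$-eigenspace. If $m=n-1,$ then there is no
parameter $\zeta,$ and from now on we regard the models as acting on
$L^2(\bbR^{n-1};W_p).$ In this case $\ker\cD_p$ has dimension
$\operatorname{rk}E,$ and it has a single parity, as
$\ve=\pm\Gamma_1\cdots\Gamma_{n-1}.$ This is the familiar computation for
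curvature of mixed signature, see~\cite{MM}.

\begin{proposition}\label{propmodel}
A Heisenberg projector is admissible if and only if there is a $c>0$ with
$\|F_pf\|\geq c\|f\|$ for all $p\in Y$ and all Schwartz $f.$
\end{proposition}
\begin{proof}
Necessity follows by applying the estimate for $Z_{\cS}$ to $U_kf.$

For the converse, note that $F_p$ is a bounded perturbation of $\ha\cD_p,$ and
so, by~\eqref{osc}, is essentially self adjoint on the Schwartz space. Take
$h\in\CI_c((-c,c))$ with $h(0)=1.$ Then $h(F_p)=0.$ For nonreal $z$ we have
\[
(Z_{\cS}-z)^{-1}U_kf-U_k(F_p-z)^{-1}f\to0.
\]
This is clear if $f=(F_p-z)g$ with $g$ Schwartz, and such $f$ are dense. The
Helffer--Sj\"ostrand formula now gives $h(Z_{\cS})U_kf\to0,$ for all choices of
$p_k$ and $\lambda_k.$

By Lemma~\ref{lemfc}(b), $h(Z_{\cS})\in\cJ^0.$ Its rescaled
symbols~\eqref{resc} are locally bounded in $\CI,$ and every limit of them is
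the symbol of the zero operator. Hence its symbol satisfies~\eqref{symb} with
constants that tend to zero as $\xi\to\infty$ with $\varrho$ bounded. The rapid
decay in $\varrho$ removes the last restriction, so $h(Z_{\cS})$ is compact by
(A1). Finally, $(1-h(x))/x$ is bounded, and therefore
\[
\|v\|\leq C\|Z_{\cS}v\|+\|h(Z_{\cS})v\|
\leq C\|Z_{\cS}v\|+\tfrac12\|v\|+C'\|v\|_{-\ha}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thmheis}
\textup{(a)} If the Levi form is degenerate at some point, then no Heisenberg
projector is admissible.

\textup{(b)} Suppose that it is everywhere nondegenerate. A Heisenberg
projector is admissible if and only if $(\Id-\cS_p)\cD_p$ is injective on
$\ker\cS_p$ for every $p.$ This holds if $\cS_p$ maps $\ker\cD_p$
isomorphically onto the range of $\cS_p$ for every $p,$ and such projectors
exist.
\end{theorem}
\begin{proof}
Suppose that $m<n-1$ at $p.$ By~\eqref{model}, the projectors $\cS_p(\zeta)$
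depend norm continuously on $\zeta,$ and tend to zero as $\zeta\to\infty.$ So
they all vanish; this is the obstruction found in~\cite{vE}. Then
$F_p=\ha\cD_p,$ which is not bounded below, by~\eqref{osc}. This proves (a).

In the nondegenerate case, $\cS_p$ has finite rank and a kernel in the Schwartz
class. By~\eqref{osc}, $F_p$ is a Fredholm operator from
$\{f:\ f,w_jf,D_{w_j}f\in L^2\}$ to $L^2.$ If we use a smooth local symplectic
frame for $H,$ then it depends norm continuously on $p.$ As $Y$ is compact, the
condition in Proposition~\ref{propmodel} is equivalent to the injectivity of
every $F_p.$ This is the stated criterion.

Suppose that $\cS_p$ maps $\ker\cD_p$ isomorphically onto its range. The range
then has the same parity as $\ker\cD_p,$ say even. Let $\cS_pf=0$ and
$(\Id-\cS_p)\cD_pf=0.$ We may assume that $f$ is even or odd. If $f$ is even,
then $\cD_pf$ is odd, so $\cD_pf=0,$ and hence $f=0.$ If $f$ is odd, then
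$\cD_pf$ lies in the range of $\cS_p$ and is orthogonal to $\ker\cD_p.$ It is
therefore orthogonal to $\cS_p\ker\cD_p,$ and vanishes. As $\ker\cD_p$ is even,
$f=0.$

For existence, note that the orthogonal projectors onto $\ker\cD_p$ have
constant finite rank, and Schwartz kernels that depend smoothly on $p.$ So they
are the models of a self adjoint operator $A$ of the form~\eqref{herm} that
commutes with $\ve.$ Then $A^2-A$ has Heisenberg order $-1,$ and is compact.
Let $\cS$ be the spectral projector of $A$ for $(c,\infty),$ where $c\in(0,1)$
is outside the spectrum. If $q_k$ is the $k$th iterate of $3x^2-2x^3,$ then
\[
\cS-q_k(A)=g_k(A)(A^2-A)^{2^k}\in\cJ^{-2^{k-1}}
\]
for some $g_k\in\CI_c(\bbR).$ Hence $\cS$ has an expansion~\eqref{herm}, with
the same principal symbol as $A.$
\end{proof}

\begin{remark}
In the situation of~\cite{E2}, $\ker\cD_p$ is the vacuum state, in degree $0$
or $n-1,$ tensored with $E_p.$ The model of a generalized (conjugate) Szeg\H o
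projector projects onto another Gaussian in the same degree, and two Gaussians
are never orthogonal \cite[Sections 6 and 7]{E2}. These projectors are
therefore admissible, and Theorem~\ref{thmpar} applies to them. The
nondegenerate case in (b) was anticipated in~\cite{E3,E4}.
\end{remark}

\section{The Fredholm property and the adjoints}

Let $(\eth^{\eo},\cR^{\eo})$ denote $\eth^{\eo}$ acting on the spinors, smooth
up to the boundary, that satisfy $\cR^{\eo}[u]=0.$ Fix an extension operator
$\cE:H^{\ha}(Y)\to H^1(X)$ that preserves smoothness, and set
\begin{equation}\label{ext}
\cE_1w=\cK w+\cE(\Id-\cP)w.
\end{equation}
Then $[\cE_1w]=w,$ and the graph norm of $\cE_1w$ is at most
$C(\|w\|_{-\ha}+\|(\Id-\cP)w\|_{\ha}).$ The estimate in the next theorem is
deduced from the parametrix as in~\cite[Section 8]{E2}.

\begin{theorem}\label{thmfred}
Let $\cS$ be an admissible $\kappa$-projector.
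\begin{enumerate}
\item[\textup{(a)}] If $u\in L^2,$ $\eth^{\eo}u\in H^s$ with $s\geq0,$ and
$\cR^{\eo}[u]=0,$ then $u\in H^{s+\kappa}$ and~\eqref{main} holds.
\item[\textup{(b)}] The graph closure of $(\eth^{\eo},\cR^{\eo})$ has domain
\[
\{u\in L^2:\ \eth^{\eo}u\in L^2,\ \cR^{\eo}[u]=0\}.
\]
It is a Fredholm operator, and
$(\eth^{\eo},\cR^{\eo})^*=\overline{(\eth^{\ooee},\cR^{\ooee})}.$
\end{enumerate}
\end{theorem}
\begin{proof}
We omit the parity. Let $f=\eth u$ and $w_0=[u-\cG f].$ By (C2),
$u=\cG f+\cK w_0$ and $\cP w_0=w_0.$ Therefore
\[
\cT w_0=\cR w_0=-\cR[\cG f]\in H^{s+\ha}(Y).
\]
Applying $\cU\in\cA^\mu$ gives
\[
\|w_0\|_{s+\kappa-\ha}\leq C\big(\|f\|_{H^s}+\|w_0\|_{-\ha}\big)
\leq C'\big(\|f\|_{H^s}+\|u\|_{L^2}\big).
\]
Part (a) follows from (C2).

The set in (b) is closed in the graph norm, by (C1). Let $u$ belong to it, and
put $w=[u].$ The preceding argument shows that $w\in H^{\kappa-\ha}$ and that
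$(\Id-\cP)w=(\Id-\cP)[\cG f]\in H^{\ha}.$ The sections
$w_\epsilon=(\Id-\cR)\Theta_\epsilon w$ are smooth, lie in $\ker\cR,$ and
converge to $w$ in $H^{\kappa-\ha}.$ With $B=(\Id-\cP)(\Id-\cR),$ we have
\[
(\Id-\cP)w_\epsilon=\Theta_\epsilon(\Id-\cP)w+[B,\Theta_\epsilon]w.
\]
By (A2), the commutators are uniformly bounded from $H^{\kappa-\ha}$ to
$H^{\kappa-\ha+\mu}=H^{\ha}.$ They tend to zero on smooth sections, and hence
strongly. So $(\Id-\cP)w_\epsilon\to(\Id-\cP)w$ in $H^{\ha},$ and
$\cE_1w_\epsilon\to\cE_1w$ in the graph norm. The difference
\[
u-\cE_1w=\cG f-\cK[\cG f]-\cE(\Id-\cP)w
\]
lies in $H^1$ and has zero trace. It is therefore a limit, in $H^1,$ of smooth
spinors supported in the interior. This identifies the domain of the closure.

By (C1) and Lemma~\ref{lemcal}, a spinor $v$ is in the domain of
$(\eth^{\even},\cR^{\even})^*$ if and only if $v$ and $\eth^{\odd}v$ lie in
$L^2$ and $[v]$ annihilates $\ve(\Id-\cR^{\even})\CI.$ As $\ve$ commutes with
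$\cR^{\even},$ the last condition is $\cR^{\odd}[v]=0.$ This gives the formula
for the adjoint in the even case, and the odd case follows by taking adjoints.
By (a), the domains of the closure and of its adjoint embed compactly in $L^2.$
Hence the closure is Fredholm.
\end{proof}

Theorems~\ref{thmex}, \ref{thmpar} and~\ref{thmfred} combine to give the result
announced in the introduction.

\begin{corollary}\label{cormain}
Let $X$ be a compact, connected $\spnc$-manifold of dimension $2n\geq4,$ whose
$\spnc$-structure is defined along the boundary by an orthogonal almost complex
structure. Let $E\to X$ be a Hermitian bundle with a unitary connection. For
every $\kappa\in[\ha,1)$ there is an orthogonal projector
$\cS\in\Psi^0_{\kappa,\kappa}(Y;W),$ preserving parity and with wave front set
in $L^+,$ with the following properties. The operators $\cT^{\eo}$ have
parametrices of the orders~\eqref{orders}. The graph closures of
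$(\eth^{\eo},\cR^{\eo})$ are Fredholm and adjoint to one another. The
estimate~\eqref{main} holds for all $s\geq0.$
\end{corollary}

\begin{corollary}
Let $\cS$ be an admissible $\kappa$-projector. Suppose that $u$ and $\eth u$
belong to $L^2$ and satisfy~\eqref{bc}, and that $\eth^2u\in H^s,$ $s\geq0.$
Then
\[
\|u\|_{H^{s+2\kappa}}\leq C_s\big[\|\eth^2u\|_{H^s}+\|u\|_{L^2}\big].
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thmfred}(a) to $\eth u$ and then to $u.$ By part (b),
$\|\eth u\|_{L^2}^2=\langle\eth^2u,u\rangle,$ which bounds the remaining term.
\end{proof}

\section{Sharpness of the estimates}

We say that $\cS$ \emph{gains $\tau$ derivatives} if
\[
\|u\|_{H^\tau}\leq C\big[\|\eth u\|_{L^2}+\|u\|_{L^2}\big]
\]
for all smooth $u,$ of either parity, that satisfy~\eqref{bc}.

\begin{theorem}\label{thmsharp}
\textup{(a)} A $\kappa$-projector gains $\kappa$ derivatives if and only if it
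is admissible.

\textup{(b)} No $\kappa$-projector gains more than $\kappa$ derivatives.

\textup{(c)} Let $\cS$ be any orthogonal projector that preserves parity and
acts continuously on $\CI(Y;W).$ Suppose that $\cS P$ is smoothing for every
$P\in\Psi^0$ whose wave front set is disjoint from $L^+.$ Then $\cS$ does not
gain one derivative.
\end{theorem}
\begin{proof}
Suppose that $\cS$ gains $\tau\leq1$ derivatives. Let $w\in\ker\cR$ be smooth,
for either parity, so that $\cM w=-(\Id-\cP)w.$ We apply the estimate to
$u=\cE_1w,$ and use (C2) to bound $\cP w=[\cK w].$ The result is
\begin{equation}\label{bdest}
\|w\|_{\tau-\ha}\leq C\big(\|\cM w\|_{\ha}+\|w\|_{-\ha}\big).
\end{equation}

(a) Sufficiency is part of Theorem~\ref{thmfred}. For necessity, take
$\tau=\kappa$ and put $s=\kappa-\ha,$ so that $s+\mu=\ha.$ Write $\cM,\cP,\cR$
for the even operators. For any smooth $w,$
\[
\cM(\Id-\cR)w=(\Id-\cP)\cM w,\qquad\cM\cR w=\cP\cM w.
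\]
We apply the even case of~\eqref{bdest} to $(\Id-\cR)w,$ and the odd case to
$\ve\cR w.$ In view of~\eqref{evenodd}, this shows that the even case
of~\eqref{bdest} holds for all smooth $w.$

Now let $v\in\ker\cS$ be smooth, and put
$w=(\Id-\ve\cS\cM_0)\cQ\cL^{-s}v.$ Since $\cM_0\ve\cS\cM_0\in\cJ^{-2\mu},$
\[
\cL^sw=v+\cA^{-\mu}v,\qquad
\cM w=\cQ\cM_0\cQ\cL^{-s}v+\cA^{-s-2\mu}v.
\]
By Lemma~\ref{lemideal}(a),
$\cL^{\ha}\cQ\cM_0\cQ\cL^{-s}=\cQ Z\cQ+\cA^{-\mu}.$ Thus~\eqref{bdest}
gives~\eqref{adm}.

(b) Fix a point $p$ in a patch. Let $\psi_\lambda$ be the packet with values in
$W^{\even},$ a fixed compactly supported profile of norm one, and center
\[
(p,\xi_\lambda),\qquad\xi_\lambda=\lambda\theta_p+t\lambda^\kappa dx_1.
\]
Let $z_\lambda$ be the principal symbol of $Z$ at the center. As
$dx_1\rst_H\neq0,$ its norm tends to $ct$ as $\lambda\to\infty,$ with $c>0.$ By
Lemma~\ref{lempacket}(b),
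\[
\|\psi_\lambda-Z(z_\lambda^{-1}\psi_\lambda)\|\leq C/t
\]
for large $\lambda,$ with $C$ independent of $t.$ Since $\cS Z$ is bounded, we
can fix $t$ so that $\|\cS\psi_\lambda\|\leq\ha$ for large $\lambda.$

The section $w=\cQ\psi_\lambda$ lies in $\ker\cR^{\even},$ and
$\cM w=\cM_0w.$ Lemma~\ref{lempacket}(b) gives
$\|\psi_\lambda\|_l\leq C_l\lambda^l$ for every real $l.$ As
$\langle w,\psi_\lambda\rangle\geq\frac34,$ it follows that
$\|w\|_{\tau-\ha}\geq c'\lambda^{\tau-\ha}.$ The same lemma, and the fact that
$\cM_0\cS\in\cA^{-\mu},$ give
\[
\|\cM_0w\|_{\ha}+\|w\|_{-\ha}\leq C\lambda^{\ha-\mu}=C\lambda^{\kappa-\ha}.
\]
So~\eqref{bdest} forces $\tau\leq\kappa.$

(c) Use packets as in (b), with $\kappa=\ha,$ but now with
$\xi_\lambda=\lambda(\theta_p+\delta\,dx_1)$ for a small fixed $\delta>0.$ This
direction is not in $L^+.$ Hence there is a $P$ as in the statement with
$\psi_\lambda=P\psi_\lambda+O(\lambda^{-\infty}),$ and so
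$\cS\psi_\lambda=O(\lambda^{-\infty})$ in $\CI.$ For $w=\cQ\psi_\lambda,$
Lemma~\ref{lempacket}(b) gives
\[
\|w\|_{\ha}\geq c\lambda^{\ha},\qquad
\|\cM w\|_{\ha}+\|w\|_{-\ha}\leq\big(C\delta+o(1)\big)\lambda^{\ha},
\]
with $c$ and $C$ independent of $\delta.$ For small $\delta$ this
contradicts~\eqref{bdest} with $\tau=1.$
\end{proof}

\begin{remark}
Together with Theorem~\ref{thmheis}, part (a) shows that a Heisenberg projector
gaining half a derivative exists if and only if the Levi form is everywhere
nondegenerate. Part (b) shows that no Heisenberg projector gains more. The
passage to the larger classes $\cJ^0$ is thus needed both to allow degenerate
Levi forms and to improve the exponent.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASS}
{\sc J.~Avron, R.~Seiler and B.~Simon}, {\em The index of a pair of
projections}, J. Funct. Anal., 120 (1994), pp.~220--237.

\bibitem{BGS}
{\sc L.~Bandara, M.~Goffeng and H.~Saratchandran}, {\em Realisations of
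elliptic operators on compact manifolds with boundary}, arXiv:2104.01919.

\bibitem{Be}
{\sc R.~Beals}, {\em Characterization of pseudodifferential operators and
applications}, Duke Math. J., 44 (1977), pp.~45--57.

\bibitem{BG}
{\sc R.~Beals and P.~Greiner}, {\em Calculus on Heisenberg Manifolds}, vol.~119
of Annals of Mathematics Studies, Princeton University Press, 1988.

\bibitem{BBW}
{\sc B.~Booss-Bavnbek and K.~P. Wojciechowski}, {\em Elliptic Boundary Problems
for Dirac Operators}, Birkh\"auser, Boston, 1993.

\bibitem{BN}
{\sc L.~Borup and M.~Nielsen}, {\em Banach frames for multivariate
$\alpha$-modulation spaces}, J. Math. Anal. Appl., 321 (2006), pp.~880--895.

\bibitem{BdM}
{\sc L.~Boutet de Monvel}, {\em Hypoelliptic operators with double
characteristics and related pseudo-differential operators}, Comm. Pure Appl.
Math., 27 (1974), pp.~585--639.

\bibitem{CF}
{\sc A.~C\'ordoba and C.~Fefferman}, {\em Wave packets and Fourier integral
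operators}, Comm. PDE, 3 (1978), pp.~979--1005.

\bibitem{DS}
{\sc M.~Dimassi and J.~Sj\"ostrand}, {\em Spectral Asymptotics in the
Semi-Classical Limit}, Cambridge University Press, 1999.

\bibitem{E1}
{\sc C.~L. Epstein}, {\em Subelliptic $\spnc$ Dirac operators, I}, Annals of
Math., 166 (2007), pp.~183--214.

\bibitem{E2}
{\sc C.~L. Epstein}, {\em Subelliptic $\spnc$ Dirac operators, II. Basic
estimates}, Annals of Math., 166 (2007), pp.~723--777; arXiv:0705.1699.

\bibitem{E3}
{\sc C.~L. Epstein}, {\em Subelliptic $\spnc$ Dirac operators, III. The
Atiyah--Weinstein conjecture}, Annals of Math., 168 (2008), pp.~299--365.

\bibitem{E4}
{\sc C.~L. Epstein}, {\em Cobordism, relative indices and Stein fillings},
arXiv:0705.1702.

\bibitem{vE}
{\sc E.~van Erp}, {\em Contact structures of arbitrary codimension and
idempotents in the Heisenberg algebra}, arXiv:1001.5426.

\bibitem{H3}
{\sc L.~H\"ormander}, {\em The Analysis of Linear Partial Differential
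Operators}, vol.~3, Springer Verlag, Berlin, 1985.

\bibitem{MM}
{\sc X.~Ma and G.~Marinescu}, {\em The first coefficients of the asymptotic
expansion of the Bergman kernel of the spin$^c$ Dirac operator},
arXiv:math/0511395.

\bibitem{MP}
{\sc J.~A. Mingo and W.~J. Phillips}, {\em Equivariant triviality theorems for
Hilbert $C^*$-modules}, Proc. Amer. Math. Soc., 91 (1984), pp.~225--230.

\bibitem{Po}
{\sc R.~Ponge}, {\em Heisenberg calculus and spectral theory of hypoelliptic
operators on Heisenberg manifolds}, Mem. Amer. Math. Soc., 194 (2008), no.~906.

\bibitem{RRS}
{\sc V.~Rabinovich, S.~Roch and B.~Silbermann}, {\em Limit Operators and Their
Applications in Operator Theory}, Birkh\"auser, Basel, 2004.

\bibitem{Se}
{\sc R.~Seeley}, {\em Singular integrals and boundary value problems}, Amer. J.
Math., 88 (1966), pp.~781--809.

\bibitem{Ue}
{\sc J.~Ueberberg}, {\em Zur Spektralinvarianz von Algebren von
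Pseudodifferentialoperatoren in der $L^p$-Theorie}, Manuscripta Math., 61
(1988), pp.~459--475.

\end{thebibliography}
\end{document}
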